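\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\metric}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of weighted isoperimetric inequalities]{A short proof of a class of weighted isoperimetric inequalities in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted isoperimetric inequalities of Li and Xu in hyperbolic space, including the equality case. The original proof rests on Chambers's log-convex density theorem, which we do not assume. Instead, we replace his long analysis of the generating curve of a minimizer by one monotonicity formula and a sign argument. This also yields a short proof of Chambers's inequality in every dimension.
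\end{abstract}

\maketitle

\section{Introduction}\label{Sec-1}

A basic question about a space with a radial density is whether centered balls have the least weighted perimeter for their weighted volume. In Euclidean space, these balls are stable exactly when the density is log-convex \cite{RCBM08}. Brakke conjectured that they are then minimizing, and Chambers proved it. Throughout, $n\geq1$ and $\omega_n$ is the area of the unit sphere $\mathbb{S}^n$.

\begin{thmA}[\cite{Cha19}]
Suppose that $\phi:\R\to(0,\infty)$ is smooth and even, with $(\log\phi)''\geq0$. If a bounded $C^1$ domain $G\subset\R^{n+1}$ satisfies $\int_G\phi(|z|)\,dz=\omega_n\int_0^t\phi(s)s^n\,ds$, then
\[
\int_{\partial G}\phi(|z|)\,dA\geq\omega_n\phi(t)t^n .
\]
\end{thmA}

In hyperbolic space $\Hy^{n+1}$, let $r$ be the distance from a fixed origin. Scheuer and Xia \cite{SX19} used a curvature flow to obtain a sharp isoperimetric inequality with weight $\cosh r$ for horo-convex domains containing the origin. Li and Xu \cite[Theorem 1.1]{LX23} removed these restrictions and extended the inequality to the following class of weights. Our purpose is to give a simpler proof of their theorem.

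\begin{thm}\label{thm-main}
Suppose that $\phi:\R\to(0,\infty)$ is smooth and even, with $(\log\phi)''\geq0$, and define $\psi$ by
\[
\psi\left(\omega_n\int_0^t\phi(s)s^n\,ds\right)=\omega_n\phi(t)t^n\sqrt{1+t^2},\qquad t\geq0 .
\]
Every bounded $C^1$ domain $\Omega\subset\Hy^{n+1}$ satisfies
\begin{equation}\label{main-ineq}
\int_{\partial\Omega}\phi(\sinh r)\cosh r\,d\mu\geq\psi\left(\int_\Omega\phi(\sinh r)\cosh r\,dv\right).
\end{equation}
The geodesic balls centered at the origin are precisely the domains that give equality.
\end{thm}

Li and Xu deduce Theorem \ref{thm-main} from Theorem A by a short argument. Conversely, Theorem A is a scaling limit of Theorem \ref{thm-main}, see Remark \ref{rem-scaling}. The difficulty of Theorem \ref{thm-main} therefore lies in Theorem A, and we prove both.

As in Kolesnikov--Zhdanov \cite{KZ11} and Chambers \cite{Cha19}, we symmetrize a minimizer and study the plane curve that generates its boundary. Chambers splits this curve into an upper and a lower arc, compares their curvatures at points of equal height, and shows that the curve must curl unless it is a centered circle. This analysis takes up most of his paper. We replace all of it by Lemmas \ref{lem-identities} and \ref{lem-rigidity}, which use only one-variable calculus. The key is the identity
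\[
(w^nD)'=nw^{n-1}uD^2+w^nH',
\]
valid on every hypersurface of revolution. Here $H$ is the mean curvature, $D$ is the difference of the two principal curvatures, and $u$ and $-w$ are the normal and tangential components of the position vector. On a minimizer other than a centered ball, this identity forces $D$ to become positive, and a sign argument prevents it from returning to zero. But $D$ must vanish when the curve reaches the axis again.

Apart from basic facts on sets of finite perimeter, we quote only spherical symmetrization and the regularity of minimizers (Theorems B and C below). Both hold for every smooth positive radial density, and both are also used in \cite{Cha19}. The ideas of comparing the two principal curvatures and of exploiting mean convexity come from \cite{Cha19}. The passage to hyperbolic space in Section \ref{Sec-3} is a condensed form of the argument in \cite{LX23}. The new contribution is the monotonicity argument of Lemma \ref{lem-rigidity}.

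Among related works, McGillivray \cite{McG18} treats the planar case of Theorem A, while \cite{BBCLT16} and \cite{Sil22} adapt the method of Chambers to power densities and to log-convex densities on $\Hy^{n+1}$. For recent rigidity theorems on hypersurfaces of constant weighted mean curvature, see \cite{BX26a,BX26b,JS26}. None of these results is used here.

\section{Weighted isoperimetric inequalities in $\R^{n+1}$}\label{Sec-2}

This section contains the proof of Theorem A. Put $h=\log\phi$. Since $h$ is even and convex, $h'$ is non-negative and non-decreasing on $[0,\infty)$. We write $\rho$ for the Euclidean distance from the origin, and we give $h'(\rho)/\rho$ its limiting value $h''(0)$ at $\rho=0$.

A \emph{profile curve} is a smooth unit-speed curve $\gamma=(x,y):[0,L]\to\R^2$ that has $y>0$ on $(0,L)$ and meets the $x$-axis orthogonally at both ends. Rotating it about this axis gives a hypersurface in $\R^{n+1}$. With respect to the normal $\nu=(y',-x')$, the principal curvatures are $\kappa$, of multiplicity one, and $k$, of multiplicity $n-1$, where
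\[
\nu'=\kappa\gamma',\qquad \gamma''=-\kappa\nu,\qquad k=-\frac{x'}{y}.
\]
We use the same definition of $k$ when $n=1$. At each end, $x'$ vanishes and $y$ has a simple zero, so $k$ is smooth on $[0,L]$. Set
\[
H=\kappa+(n-1)k,\qquad D=\kappa-k,\qquad u=\metric{\gamma}{\nu},\qquad w=-\metric{\gamma}{\gamma'} .
\]

\begin{lem}\label{lem-identities}
Every profile curve satisfies $D(0)=D(L)=0$ and
\begin{gather}
u'=-\kappa w,\qquad w'=\kappa u-1,\label{uw}\\
wk'=D(ku-1),\label{k}\\
(w^nD)'=nw^{n-1}uD^2+w^nH'.\label{key}
\end{gather}
\end{lem}

\begin{proof}
Differentiating $u$ and $w$ gives \eqref{uw}. Differentiating $ky=-x'$ gives $(ky)'=\kappa y'$, that is, $yk'=Dy'$. Hence $D=0$ at both ends, where $y=0$ and $y'=\pm1$. The second component of $\gamma=u\nu-w\gamma'$ reads $wy'=(ku-1)y$, and \eqref{k} follows. Finally, $D=H-nk$, so \eqref{uw} and \eqref{k} give
\[
nw'D+wD'=nD(\kappa u-1)+wH'-nD(ku-1)=nuD^2+wH' .
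\]
Multiplication by $w^{n-1}$ yields \eqref{key}.
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{lem-rigidity}
Assume that $h''>0$. Let $\gamma$ be a profile curve with $\gamma(0)=(R,0)$, $R>0$, along which $\rho=|\gamma|$ is non-increasing and
\begin{equation}\label{EL}
H+\frac{h'(\rho)}{\rho}\,u=\lambda
\end{equation}
for a constant $\lambda$. Then $\rho\equiv R$.
\end{lem}

\begin{proof}
We have $w=-\frac12(\rho^2)'\geq0$, $w(0)=0$ and $u(0)=R$. Thus $\kappa(0)R-1=w'(0)\geq0$, and $H(0)=n\kappa(0)>0$. Since $|u|\leq\rho\leq R$, equation \eqref{EL} gives
\begin{equation}\label{H-positive}
H\geq\lambda-h'(R)=H(0)>0\quad\text{on }[0,L].
\end{equation}
In particular, $\lambda>0$. Suppose that $\rho$ is not constant. Let $a\in(0,L]$ be the largest number such that $u>0$ on $[0,a)$. Then $w$ does not vanish identically on $[0,a)$. Otherwise $u=\rho=R$ there, which would force $a=L$ and $\rho\equiv R$.

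\emph{Step 1: $D(a)>0$.} On $[0,a)$, write $u=\rho\cos\alpha$ and $w=\rho\sin\alpha$ with $\alpha\in[0,\pi/2)$. Then $\rho'=-\sin\alpha$ and $H=\lambda-h'(\rho)\cos\alpha$, so
\[
w^nH'=w^nh''(\rho)\sin\alpha\cos\alpha+\rho^nh'(\rho)\,\alpha'\sin^{n+1}\alpha .
\]
To absorb the last term, define
\[
\Phi(\alpha)=\int_0^\alpha\sin^{n+1}\tau\,d\tau,\qquad F=w^nD-\rho^nh'(\rho)\Phi(\alpha).
\]
By \eqref{key},
\begin{equation}\label{monotone}
F'=nw^{n-1}uD^2+w^nh''(\rho)\sin\alpha\cos\alpha-\Phi(\alpha)\frac{d}{ds}\bigl(\rho^nh'(\rho)\bigr).
\end{equation}
The function $\rho^nh'(\rho)$ is non-increasing along $\gamma$. Hence each of the three terms, with its sign, is non-negative, and the second is positive wherever $w>0$. As $F(0)=0$ and $w^nD\geq F$, we obtain
\[
w(a)^nD(a)\geq\lim_{s\uparrow a}F(s)>0 .
\]
Therefore $D(a)>0$. Since $D(L)=0$, it follows that $a<L$, and so $u(a)=0$.

\emph{Step 2: $D$ cannot return to zero.} Let $b$ be the first zero of $D$ in $(a,L]$. On $[a,b]$ we have $n\kappa=H+(n-1)D>0$ by \eqref{H-positive}. Thus $u'=-\kappa w\leq0$, and $u\leq0$ on $[a,b]$. Now \eqref{EL} gives $H(a)=\lambda\leq H(b)$. Since $nk=H-D$, we get
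\[
nk(a)<\lambda\leq nk(b).
\]
Hence $k(b)>\max\{k(a),0\}$, and there is a point of $(a,b)$ at which both $k>0$ and $k'>0$. At that point $wk'\geq0$, whereas $D(ku-1)<0$. This contradicts \eqref{k}.
\end{proof}

It remains to produce a minimizer to which Lemma \ref{lem-rigidity} applies. Let $B_R\subset\R^{n+1}$ be the open centered ball of radius $R$, with $B_0=\emptyset$. For a bounded set $E$ of finite perimeter, with reduced boundary $\partial^*E$, put
\[
V(E)=\int_E\phi(\rho)\,dz,\qquad P(E)=\int_{\partial^*E}\phi(\rho)\,dA .
\]
We call $E$ \emph{isoperimetric} if $V(E)>0$ and $E$ minimizes $P$ among such sets with the same value of $V$. We call $E$ \emph{cap-symmetric} if it meets each centered sphere in a cap, possibly empty or full, whose center lies on the positive $e_1$-axis. The following two results are standard.

\begin{thmB}[{\cite[Theorem 6.2]{MP13}}]
Let $E$ be a bounded set of finite perimeter, and let $E^*$ be the cap-symmetric set that meets each centered sphere in the same area as $E$. Then $V(E^*)=V(E)$ and $P(E^*)\leq P(E)$.
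\end{thmB}

\begin{thmC}[{\cite[Section 3]{Mor03}, see also \cite[Part III]{Mag12}}]
Let $E$ be isoperimetric, and identify it with its set of points of density one.
\begin{enumerate}
\item Outside a closed singular set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$, the boundary $\partial E$ is a smooth hypersurface with $E$ on one side. On this regular part, $H+h'(\rho)\metric{z}{\nu}/\rho$ is constant, where $\nu$ is the outer normal.
\item At each point of $\partial E$, a sequence of blow-ups of $E$ converges to a perimeter-minimizing cone with non-empty boundary. This boundary is smooth and minimal outside a closed set of dimension at most $n-7$. If the cone is a half-space, the point is regular.
\end{enumerate}
\end{thmC}

\begin{lem}\label{lem-sphere}
Assume that $h''>0$, and let $E$ be a cap-symmetric isoperimetric set. Then there is $R>0$ such that $E\subset\overline{B_R}$ and $\partial B_R\subset\partial E$.
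\end{lem}

\begin{proof}
The set $E$ is invariant under the group $O(n)$ that fixes the $e_1$-axis. We first show that $\partial E$ is smooth, for which we may assume $n\geq7$. Orbits off the axis have dimension $n-1>n-7$, so all singular points lie on the axis. A tangent cone at such a point is $O(n)$-invariant, and hence is also smooth off the axis. There its boundary is generated by rays. On a ray $\kappa=0$, so minimality gives $k=0$, which means that the ray is orthogonal to the axis. The cone is thus a half-space, and the point is regular.

By symmetry, $\partial E$ meets the plane of points $xe_1+ye_2$ orthogonally, in finitely many smooth closed curves that cross the axis at right angles. Parametrize them by arc length so that $\nu=(y',-x')$ is the outer normal. In the half-plane $y>0$, cap symmetry says that the distributional derivative of $\chi_E$ along the field $(-y,x)$ is non-positive. Hence
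\[
w=\metric{\nu}{(-y,x)}\geq0
\]
there, so $\rho$ is non-increasing along each arc in this half-plane. Every one of the curves must meet the axis. Indeed, a closed curve on which $\rho$ is monotone is a centered circle.

Let $R=\max_{\partial E}\rho$, so that $E\subset\overline{B_R}$. This maximum is attained on one of the closed arcs in $y\geq0$. That arc is a profile curve $\gamma$, and $|\gamma(0)|=R$ by monotonicity. The outer normal at $\gamma(0)$ equals both $\gamma(0)/R$ and $(y'(0),-x'(0))=(1,0)$, so $\gamma(0)=(R,0)$. Theorem C gives \eqref{EL}. By Lemma \ref{lem-rigidity}, $\gamma$ is a centered half-circle, and it generates $\partial B_R$.
\end{proof}

For existence, we use the familiar device of replacing the volume constraint by a penalty.

\begin{lem}\label{lem-existence}
Assume that $\inf h''>0$, and let $m,\Lambda>0$. Then
\[
J(E)=P(E)+\Lambda\max\{m-V(E),0\}
\]
has a cap-symmetric minimizer among bounded sets of finite perimeter.
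\end{lem}

\begin{proof}
Choose $R_0>0$ with $h'(R_0)\geq\Lambda$. For $\rho\geq R_0$, the field $X=\phi(\rho)z/\rho$ satisfies $|X|=\phi$ and $\divv X=(n/\rho+h')\phi\geq\Lambda\phi$. Given $E$, the divergence theorem on $E\setminus B_R$ shows that, for almost every $R>R_0$,
\[
\Lambda V(E\setminus B_R)\leq\int_{\partial^*E\setminus B_R}\phi\,dA-\int_{E\cap\partial B_R}\phi\,dA=P(E)-P(E\cap B_R).
\]
Thus $J(E\cap B_R)\leq J(E)$, and there is a minimizing sequence inside $B_{R_0+1}$. Its perimeters are bounded because $\phi\geq\phi(0)>0$. Compactness in $L^1$ and lower semicontinuity of $P$ give a minimizer, and Theorem B gives a cap-symmetric one.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume first that $\inf h''>0$. Define $J$ with
\[
m=V(B_t)=V(G),\qquad \Lambda=\sup_{0\leq R<t}\frac{P(B_t)-P(B_R)}{V(B_t)-V(B_R)} .
\]
The number $\Lambda$ is positive, and it is finite because the quotient tends to $n/t+h'(t)$ as $R\uparrow t$. We have $J(B_R)\geq P(B_t)$ for every $R\geq0$. For $R<t$ this is the definition of $\Lambda$, and for $R\geq t$ it holds because $P(B_R)=\omega_n\phi(R)R^n$ is increasing.

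Let $E$ be the minimizer from Lemma \ref{lem-existence}. If $V(E)=0$, put $R=0$. Otherwise $E$ is isoperimetric, and we take $R$ from Lemma \ref{lem-sphere}. In both cases $V(E)\leq V(B_R)$ and $P(E)\geq P(B_R)$. Therefore
\[
P(G)=J(G)\geq J(E)\geq J(B_R)\geq P(B_t).
\]

For general $\phi$, apply this inequality to the density $\phi(\rho)e^{\varepsilon\rho^2}$ and let $\varepsilon\downarrow0$. The radius of the centered ball with the same weighted volume as $G$ tends to $t$, so the inequality passes to the limit.
\end{proof}

\section{Weighted isoperimetric inequalities in $\Hy^{n+1}$}\label{Sec-3}

We now deduce Theorem \ref{thm-main}. Following \cite{LX23}, identify $\Hy^{n+1}$ with $\R^{n+1}$ by sending the point with polar coordinates $(r,\theta)$ to $z=\theta\sinh r$. Then $\rho=\sinh r$, and the hyperbolic metric becomes $g=(1+\rho^2)^{-1}d\rho^2+\rho^2g_{\mathbb{S}^n}$. In the Cartesian coordinates $z^i$,
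\[
\sqrt{\det g}=\frac1{\cosh r},\qquad g^{ij}=\delta^{ij}+z^iz^j .
\]
Let $\nu$ and $dA$ be the Euclidean outer unit normal and area element of $\partial\Omega$, and let $u=\metric{z}{\nu}$. Since $dv=\sqrt{\det g}\,dz$ and $d\mu=\sqrt{\det g}\,\sqrt{g^{ij}\nu_i\nu_j}\,dA$, we have
\begin{equation}\label{measures}
\cosh r\,dv=dz,\qquad \cosh r\,d\mu=\sqrt{1+u^2}\,dA .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $t>0$ with $V(B_t)=V(\Omega)$. By \eqref{measures}, inequality \eqref{main-ineq} is equivalent to
\begin{equation}\label{flat-form}
\int_{\partial\Omega}\phi(\rho)\sqrt{1+u^2}\,dA\geq\sqrt{1+t^2}\,P(B_t).
\end{equation}
We have $\divv(\phi(\rho)z)=q(\rho)\phi(\rho)$, where $q(\rho)=n+1+\rho h'(\rho)$ is non-decreasing. The divergence theorem and $V(\Omega)=V(B_t)$ give
\[
\int_{\partial\Omega}\phi u\,dA-tP(B_t)=\int_{\R^{n+1}}(\chi_\Omega-\chi_{B_t})\bigl(q(\rho)-q(t)\bigr)\phi\,dz\geq0,
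\]
because the last integrand is non-negative. Combining this with the Cauchy--Schwarz inequality $\sqrt{1+t^2}\sqrt{1+u^2}\geq1+tu$ and with Theorem A, proved in Section \ref{Sec-2}, we find
\[
\sqrt{1+t^2}\int_{\partial\Omega}\phi\sqrt{1+u^2}\,dA\geq P(\Omega)+t\int_{\partial\Omega}\phi u\,dA\geq(1+t^2)P(B_t).
\]
This is \eqref{flat-form}.

If equality holds, the Cauchy--Schwarz step forces $u\equiv t$ on $\partial\Omega$. At the points of $\partial\Omega$ nearest to and farthest from the origin, $z$ is a multiple of $\nu$, so $\rho=|u|=t$. Thus $\partial\Omega\subset\partial B_t$, and $\Omega=B_t$ because $\Omega$ is bounded. Conversely, $u\equiv t$ on $\partial B_t$, so $B_t$ gives equality in \eqref{flat-form}. The balls $B_t$ are exactly the geodesic balls of $\Hy^{n+1}$ centered at the origin, and the proof is complete.
\end{proof}

\begin{rem}\label{rem-scaling}
Let $G$ and $t$ be as in Theorem A. Applying \eqref{flat-form} to the domain $\varepsilon G$ with the function $\phi(\,\cdot\,/\varepsilon)$, and dividing by $\varepsilon^n$, gives
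\[
\int_{\partial G}\phi(\rho)\sqrt{1+\varepsilon^2u^2}\,dA\geq\sqrt{1+\varepsilon^2t^2}\,P(B_t).
\]
Letting $\varepsilon\downarrow0$ recovers Theorem A. Hence any proof of Theorem \ref{thm-main} also proves the inequality of Chambers.
\end{rem}

\end{document}
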